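\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Par}{\refstepcounter{Theorem}\par\medskip\noindent{\bf(\theTheorem)} }
\renewcommand{\P}{{\bf P}}
\renewcommand{\O}{{\cal O}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\f}{\varphi}
\newcommand{\ra}{\rightarrow}
\newcommand{\iso}{\simeq}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}

\title{Contractions on a log terminal variety polarized by an ample vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $X$ be a complex projective variety of dimension $n$ and let $E$ be an ample
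vector bundle of rank $r$ on $X$. When $r$ is close to $n$ the adjoint divisor
$K_X+\det E$ is rarely not ample, and one wants to know the exceptions. Some of
them come from classical adjunction theory, with $E$ a sum of powers of one line
bundle. The tangent bundle of $\P^n$ gives another one. Mukai \cite{Mu}
conjectured that there is nothing else if $r\geq n$ and $c_1(E)=c_1(X)$.

For smooth $X$ this was proved by Fujita, Peternell and Ye--Zhang
(\cite{Fu2}, \cite{Pe}, \cite{YZ}). The rank $n-1$ was settled in \cite{ABW},
\cite{PSW} and \cite{Oc}. Andreatta and Mella \cite{AM} described the
contractions which occur in rank $n-2$. They left open the case
$c_1(E)=c_1(X)$, which was solved for $n\geq5$ by Kanemitsu \cite{Kan}.

Much less is known for the singular varieties of the minimal model program.
Mukai's conjecture in rank $n+1$ was extended to log terminal varieties in
\cite[section 4]{AM}, and Mella \cite{Me} treated the ranks $r\geq n$. For
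$r=n-1$ the pairs with $K_X+\det E$ not nef are listed in \cite{Is}. We know of
no classification of singular pairs with $c_1(E)=c_1(X)$ and $r<n$. The smooth
proofs depend on free minimal rational curves and on the inequality of Ionescu
and Wi\'sniewski, and they do not carry over.

In this paper we treat log terminal varieties in all ranks
$r\geq\max\{n-2,6\}$. We make no assumption on the singular locus, on
$\Q$-factoriality, on the Picard number or on the sections of $E$. The answer,
theorem (\ref{main}), is the same for the Fano, fiber type and birational
cases. {\em If $\pi:X\ra W$ is a contraction on whose fibers $K_X+\det E$ is
numerically trivial, then locally in the \'etale topology of $W$ either $E$ is
a sum of powers of one line bundle, or $\pi$ is a $\P^r$-bundle and $E$ is its
relative tangent bundle.} So in this range, with one exception, adjunction
theory for vector bundles reduces to adjunction theory for line bundles.

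Like our predecessors we study the second contraction $\f$ of $\P(E)$; it is
constructed in section 2. If $\f$ is of fiber type, a computation with Chern
classes shows that it is a projective bundle, and this makes the fibers of
$\pi$ smooth (section 3). This is the only place where the smooth
classification is used. If $\f$ is birational, we bound its exceptional locus
by deforming curves on a terminal model. We then use the extremal rays of small
modifications of $X$ to split off a line bundle from $E$ (section 4).

We do not solve the problem for all ranks. Our method needs $r\geq n-2$ both to
recognize the fibers of $\f$ and to deform their curves, and it says nothing
below that bound. It also leaves open the rank $r=5$, and the case in which $X$
is not Gorenstein and $K_X+\det E$ is not nef.

\section{Notation and preliminary results}

\Par We work over the complex numbers and follow \cite{KMM} and \cite{KM}. A
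{\sf contraction} is a projective surjective morphism $\pi:X\ra W$ of normal
varieties with connected fibers; $W$ may be a point. We fix $w\in W$ and denote
by $G$ the reduced fiber over $w$. To {\sf shrink} $W$ means to replace it by an
affine \'etale neighborhood of $w$. Ampleness, nefness and numerical equivalence
$\equiv$ are relative to $W$.

Suppose that $X$ is log terminal and $-K_X$ is nef and big. After shrinking, a
Cartier divisor which is nef on $G$ is semiample, and one which is numerically
trivial on $G$ is trivial. We always shrink so that the cone of curves of $X/W$,
which is rational polyhedral, is spanned by curves in $G$. Since
$R^2\pi_*\O_X=0$, the exponential sequence and Artin approximation show that,
after shrinking, every line bundle on $G$ is numerically the restriction of a
line bundle on $X$.

\Par For a vector bundle $E$ of rank $e$ let $p:\P(E)\ra X$ be the bundle of one
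dimensional quotients and $\xi$ its tautological class. If $H$ is a
$\Q$-Cartier $\Q$-divisor, the twisted bundle $N=E\langle-H\rangle$ has
tautological class $\zeta=\xi-p^*H$, Chern classes $c_i$ and Segre classes
$s_i=p_*\zeta^{e-1+i}$, with $s(t)c(-t)=1$. If $N$ is nef, all its Schur classes
are nonnegative \cite[section 8.3]{La}; these include $c_i$, $s_i$ and
$c_ic_j-c_{i-1}c_{j+1}$ for $i\leq j$. We call $N$ {\sf flat} if it is nef and
$c_1\equiv0$. Then its dual is nef and its Chern classes are numerically
trivial. We often omit pull backs from the notation.

\medskip
Here is what we need from the smooth case.

\begin{Theorem}[\cite{Fu2}, \cite{Pe}, \cite{YZ}, \cite{PSW}, \cite{Oc},
\cite{Kan}]\label{smooth}
Let $E$ be an ample vector bundle of rank $r\geq\max\{\dim G-2,6\}$ on a
projective manifold $G$, with $c_1(E)=c_1(G)$. Then $E$ is a sum of line
bundles, or $(G,E)\iso(\P^r,T_{\P^r})$.
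\end{Theorem}

The next proposition collects facts on contractions supported by a line bundle.

\begin{Proposition}\label{fibers}
Let $\f:Y\ra V$ be a contraction of a Gorenstein canonical variety, and $\xi$ a
$\f$-ample Cartier divisor with $K_Y+r\xi\equiv0$ over $V$, where $r\geq2$ is an
integer.
\begin{itemize}
\item[a)] Nontrivial fibers have dimension at least $r-1$. If all fibers have
dimension $r-1$, then $\f$ is a $\P^{r-1}$-bundle. If the general fiber has
dimension $r$, it is a quadric.
\item[b)] Let $F$ be a component of maximal dimension of a fiber, with
$\dim Y-\dim V<\dim F\leq r+1$. Its normalization $(\tilde F,\xi)$ is
$(\P^r,\O(1))$, or else it has dimension $r+1$ and is a projective space, a
quadric of rank at least $5$, a cone over the Veronese surface or a rational
normal scroll.
\item[c)] If $\f$ is birational with fibers of dimension at most $r+1$, then
each fiber has pure dimension.
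\end{itemize}
\end{Proposition}

\begin{proof}
a) The bound is \cite[remark 3.1.2]{AW}, and the general fibers are identified
by the Kobayashi--Ochiai criterion \cite{Fu1}. If all fibers have dimension
$r-1$, then $\xi$ is $\f$-spanned \cite[theorem 5.1]{AW}. Locally on $V$, $r$
sections define a finite birational map $Y\ra V\times\P^{r-1}$, which is an
isomorphism.

b) We follow Kawamata \cite{Kaw}. Put $f=\dim F$ and cut $Y$ with $f-1$ general
members of $|m\xi|$, $m\gg0$. The resulting variety $Y'$ is generically finite
over its image in $V$, and its fibers near $\f(F)$ have dimension at most one.
Let $C$ be the normalization of the curve $F\cap Y'$. A line bundle $A$ of
nonnegative degree on $C$ comes, after shrinking $V$, from a nef line bundle on
$Y'$. Then $R^1\f_*(K_{Y'}+A)=0$, and hence $H^1(C,K_{Y'}+A)=0$. As $A$ is
arbitrary, $K_{Y'}\cdot C>\deg K_C$; that is,
$(K_{\tilde F}+r\xi)\xi^{f-1}<0$. The sectional genus $g$ of $(\tilde F,\xi)$
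thus satisfies $2g-2<(f-1-r)\xi^f$. By \cite{Ho} or \cite[corollary 6.1]{An} we
have $g\geq0$, and a normal polarized variety with $g=0$ has $\Delta$-genus
zero. So $g=0$, and either $f=r+1$, or $f=r$ and $\xi^f=1$. The list is that of
the varieties of $\Delta$-genus zero \cite{Fu1}.

c) Again $\xi$ is $\f$-spanned by \cite[theorem 5.1]{AW}. Let $Y_j$ be the
intersection of $j$ general members of $|\xi|$. For $j\leq r$ we have
$R^1\f_*\O_{Y_{j-1}}(-\xi)=0$, so the fibers of $Y_j\ra V$ are connected. If the
smallest component of a fiber has dimension $j\leq r$, it meets $Y_j$ in
isolated points, and so it is the only component.
\end{proof}

\begin{Lemma}\label{flat}
Let $N=E\langle-H\rangle$ be nef on a normal projective variety $Z$.
\begin{itemize}
\item[a)] $N$ has a largest flat quotient bundle $Q\langle-H\rangle$, possibly
zero. If a subvariety $F\subset\P(E)$ is finite and surjective over $Z$ and
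$\zeta|_F\equiv0$, then $F\subset\P(Q)$.
\item[b)] If $Z$ is rationally connected, then $Q\iso L^{\oplus\rho}$ for a line
bundle $L$.
\item[c)] Let $\pi:X\ra W$ be a contraction with $X$ log terminal and $-K_X$
ample. If $Q\langle-H\rangle$ is flat on $X$, then $Q\iso L^{\oplus\rho}$ after
shrinking.
\end{itemize}
\end{Lemma}

\begin{proof}
a) A nonzero section of the dual of a nef bundle has no zeros
\cite[proposition 1.16]{DPS}. Applying this to exterior powers, a map from a
nef bundle to a flat one has constant rank and flat image. So two flat quotients
are dominated by a third, and $Q$ exists. Given $F$, let $Z'\ra Z$ be its normal
Galois closure. The conjugates of $F$ give a map from $N|_{Z'}$ to a sum of flat
line bundles. Its image defines an invariant morphism from $Z'$ to a Grassmann
bundle of $E$, which descends to $Z$.

b) A flat bundle is filtered by unitary bundles \cite[theorem 1.18]{DPS}, so on
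a rationally connected manifold it is trivial. Thus $\End Q$ is trivial on a
resolution of $Z$, and hence on $Z$. Its sections form a matrix algebra, which
splits $Q$ as claimed.

c) The tautological bundle of $\P(\End Q)$ is the pull back of an ample line
bundle by a contraction $\P(\End Q)\ra V$ over $W$. The Segre classes of
$\End Q$ vanish, so $V\ra W$ is equidimensional. The general fiber of $\pi$ is
rationally connected \cite{Zh}, so the general fiber of $V\ra W$ is a linear
projective space. By \cite[proposition 4.10]{AD} these two properties make
$V\ra W$ a projective bundle. Hence $\End Q$ is the pull back of an Azumaya
algebra on $W$, which splits after shrinking.
\end{proof}

\begin{Lemma}\label{bog}
Let $N$ be nef on a projective variety $T$ of dimension at least $2$, with
$c_1\equiv\tau H$, $H$ ample and $\tau>0$. If $c_2\cdot H^{\dim T-2}=0$, then
through a general point of $T$ there is a curve on whose normalization $N$ has
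a flat quotient of corank one.
\end{Lemma}

\begin{proof}
Pass to a resolution of a general surface section. Let the Harder--Narasimhan
factors of $N$ with respect to $H$ have ranks $r_i$ and slopes $\mu_iH^2$; then
$\mu_i\geq0$ and $\sum r_i\mu_i=\tau$. The Bogomolov inequality and the Hodge
index theorem give $\tau^2H^2=c_1^2-2c_2\leq\sum r_i\mu_i^2H^2$. So only one
slope is nonzero, and its factor has rank one. Now restrict to a general curve
in $|mH|$.
\end{proof}

The next lemma contains all our arithmetic. The argument for its first part is
familiar from the study of Fano bundles, see \cite{MOS}.

\begin{Lemma}\label{numbers}
Let $N$ be nef on a projective variety of dimension at least $r\geq6$, and let
$h$ be an ample class. Suppose that $s_i=\sigma_ih^i$ in rational cohomology for
all $i$, that $\tau=\sigma_1>0$, and that $c_r=0$. Then none of the following
holds.
\begin{itemize}
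\item[a)] $\sigma_i=0$ for $i>2$.
\item[b)] The $\sigma_i$ are integers, $\tau\leq3$, and $\sigma_i=0$ for $i>3$.
\item[c)] The $\sigma_i$ are integers, $\tau\leq3$, and
$(1-bt)\sum\sigma_it^i=1+\beta_1t+\beta_2t^2$ up to degree $r$, with $b$
rational and $\beta_1,\beta_2\geq0$ not both zero.
\end{itemize}
\end{Lemma}

\begin{proof}
We identify $c_i$ with its coefficient of $h^i$.

a) If $4\sigma_2\leq\tau^2$, all $c_i$ are positive. Otherwise
$c_i=\sigma_2^{i/2}\sin((i+1)\theta)/\sin\theta$, where $0<\theta<\pi/2$ and
$\cos^2\theta$ is rational. Since $c_r=0$, $\theta$ is a rational multiple of
$\pi$. So $\theta=\pi/j$ with $j=3,4$ or $6$, and then $c_j<0$.

b) We have $c_i=\tau c_{i-1}-\sigma_2c_{i-2}+\sigma_3c_{i-3}$. From $c_3\geq0$
and $c_1c_3\geq c_4$ we get $\sigma_2^2+\tau^2\sigma_2\leq\tau^4$. Moreover
\begin{gather*}
c_2^2-c_1c_3=\sigma_2^2-\tau\sigma_3\geq0,\qquad
c_3^2-c_2c_4=\sigma_2^3-2\tau\sigma_2\sigma_3+\sigma_3^2\geq0,\\
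c_4=\tau^4-3\tau^2\sigma_2+\sigma_2^2+2\tau\sigma_3\geq0 .
\end{gather*}
Twelve triples $(\tau,\sigma_2,\sigma_3)$ remain. For $(1,0,0)$, $(2,0,0)$,
$(2,1,0)$, $(3,0,0)$, $(3,1,0)$, $(3,2,0)$ and $(3,3,1)$ the recurrence has
nonnegative real roots, so $c_r>0$. The others are
$$\begin{array}{c|l}
(\tau,\sigma_2,\sigma_3)&c_0,c_1,c_2,\dots\\ \hline
(2,2,1)&1,2,2,1,0,0,1\\
(3,3,0)&1,3,6,9,9,0,-27\\
(3,4,2)&1,3,5,5,1,-7\\
(3,4,3)&1,3,5,6,7,12,26\\
(3,5,5)&1,3,4,2,1,13
\end{array}$$
The first and last rows violate $c_1c_i\geq c_{i+1}$, and the second and third
have a negative term. In the fourth $c_6\neq0$, so $r\geq7$, and
$c_3c_4\geq c_2c_5$ fails.

c) Here $\sigma_i=\sigma_2b^{i-2}$ for $i\geq2$. By a) we may assume
$\sigma_2,b>0$. Since $\sigma_2\leq\tau^2<2^4$ and $\sigma_6$ is an integer, $b$
is an integer. So $\beta_1=\tau-b\leq2$ and $\beta_2$ are integers, and
$c_i=\beta_1c_{i-1}-\beta_2c_{i-2}$ for $i\geq2$. If $\beta_2=0$, then
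$c_r=\tau\beta_1^{r-1}>0$. Let $\beta_2\geq1$. If $\beta_1=0$ then $c_2<0$, and
if $\beta_1=1$ then $c_3<0$. If $\beta_1=2$, then $\tau=3$, and we find
$c_r=2r+1$, $c_4=-4$ or $c_3<0$ according as $\beta_2=1$, $\beta_2=2$ or
$\beta_2\geq3$.
\end{proof}

\section{The basic construction}

In sections 2, 3 and 4, $X$ is a Gorenstein canonical variety of dimension $n$
and $\pi:X\ra W$ is a contraction with $\dim G>0$. We are given an ample vector
bundle $E_0$ of rank $r\geq\max\{n-2,6\}$ with $K_X+\det E_0\equiv0$.

\Par {\bf Small models.}\label{small}
For a Weil divisor $D$ on $X$ let $X(D)\ra X$ be the small projective
modification on which $D$ becomes $\Q$-Cartier and ample over $X$. It exists by
\cite{BCHM} and is an isomorphism wherever $D$ is $\Q$-Cartier. It is again
Gorenstein canonical, with nef and big anticanonical divisor. We use the same
letter for a divisor and its transform.

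An extremal ray of $X(D)/W$ is either contracted in $X$ or $K$-negative. In the
second case the fibers of its contraction $X(D)\ra W'$ are finite over $X$, and
{\em one of them has dimension at least $r-1$}. Indeed $\P(E_0)$ has Picard
number two and anticanonical class $r\xi$ over $W'$. The fibers of its second
contraction are finite over $X(D)$, and proposition (\ref{fibers}) applies to
them.

\Par {\bf Splitting off line bundles.}\label{split}
Let $d\geq r$ be the least number such that $E_0\langle K_X/d\rangle$ is nef on
$G$; it is rational. Put
$$H=-K_X/d,\qquad \tau=d-r,$$
so that $c_1(E_0\langle-H\rangle)\equiv\tau H$. A flat quotient of
$E_0\langle-H\rangle$ is given by a surjection $E_0\ra L^{\oplus\rho}$ with
$L\equiv H$, by lemma (\ref{flat}). Let $S$ be its kernel. Then
$S'=S\otimes L^{-1}$ is nef \cite[proposition 1.15]{DPS}, and on $\P(S')$ the
divisor $\O(1)-K\equiv\O(\operatorname{rk}S+1)+rH$ is ample. So
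$R^1\pi_*S'=0$ and the surjection splits. Taking $\rho\geq0$ as large as
possible, after any shrinking, we obtain
$$E_0\iso E\oplus L^{\oplus\rho},$$
where {\em $N=E\langle-H\rangle$ is nef, has $c_1\equiv\tau H$, and has no
nonzero flat quotient}.

\Par {\bf The second contraction.}\label{second}
Until the end of section 4 we assume that $E\neq0$ and that $N$ is not ample on
$G$. Then $\tau>0$, and the rank $e$ of $E$ satisfies $2\leq e\leq r$. On
$Y=\P(E)$ the divisor $-K_Y\equiv e\xi+(r-e)H$ is ample. So $\zeta=\xi-H$ defines
a nontrivial contraction $\f$, and we have a diagram
$$\begin{array}{ccc}
Y&\stackrel{\f}{\longrightarrow}&V\\
{\scriptstyle p}\big\downarrow&&\big\downarrow\\
X&\stackrel{\pi}{\longrightarrow}&W .
\end{array}$$
On the fibers of $\f$ we have $H\equiv\xi$ and $K_Y+r\xi\equiv0$. These fibers
are finite over $X$. They have dimension at most $n-1\leq r+1$: this is clear if
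$\dim W>0$, and follows from lemma (\ref{flat}) if $W$ is a point.

Let $F$ be as in proposition (\ref{fibers}.b). Its {\sf test variety} $Z$ is
$\tilde F$, unless $\tilde F$ is a scroll of degree at least two; in that case
$Z$ is a general $\P^r$ of the ruling. Put $h=\xi|_Z$. Then $\dim Z\geq r$, $Z$
contains a linear $\P^3$, $H^{2i}(Z,\Q)=\Q h^i$ for $i\leq3$, and every Weil
divisor on $Z$ is a rational multiple of $h$. The pull back of $N$ is the vector
bundle $N_Z=E\otimes\O_Z(-h)$, which has $\O_Z$ as a quotient. Hence $\tau$ is an
integer and
\begin{equation}\label{cr}
c_r(N_Z)=0 .
\end{equation}

So far we have no upper bound for $\tau$. The following lemma takes the place of
the comparison results of \cite{PSW} and \cite{Kan}. The degree of a curve in
$X$ means its anticanonical degree.

\begin{Lemma}\label{compare}
Let $W$ be a point. Assume that a component $R$ of $\Exc(\f)$, of codimension
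$k\leq1$ in $Y$, dominates $X$. Assume also that there is a nonconstant map
$u:\P^1\ra X$ with $\dim_{[u]}\Hom(\P^1,X)\geq n+\deg u$. Then $\tau\leq3$.
\end{Lemma}

\begin{proof}
It is enough to show that $d\leq n+1$. If $\rho>0$, then $H$ is Cartier and this
is the usual bound for the index. So let $E=E_0$.

Consider irreducible closed families $M$ of one-pointed stable maps of genus zero
and degree $\delta$, which send the marked point to a fixed $x_0\in X$ and whose
general member has irreducible source. Call $M$ {\sf large} if
$\dim M\geq\delta-2$. The deformations of $u$ give a large family. Choose one,
for any $x_0$, with $\delta$ minimal. Its general member is birational onto its
image, because $m$-fold covers contribute only $2m-2$ parameters.

We claim that no member of $M$ has reducible source. Otherwise such members form
a divisor in $M$, of dimension at least $\delta-3$. Suppose that the general
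member of a component of this divisor has $s\geq2$ noncontracted components, of
degrees $\delta_i$. Build it outwards from the marked point. By minimality, the
$i$-th component depends on at most $\delta_i-3$ parameters once its point of
attachment is fixed. The positions of the nodes and the contracted components
add at most $s-1$ parameters. The total is at most $\delta-2s-1<\delta-3$, which
proves the claim.

By bend and break the curves of $M$ now sweep out a variety $T$ of dimension at
least $\delta-1$. In particular $\delta\leq n+1\leq r+3$. On each of these curves
$E$ has at least $2r-\delta$ summands $\O(1)$. The corresponding sections are
curves of $\xi$-degree one, which we call lines. Their union $T'$ is closed in
$Y$, and over each point of $T$ it contains a linear space of dimension
$2r-1-\delta\geq1$. Intersecting inside the fibers of $p$, we get
$$\dim(T'\cap R)\geq(\delta-1)+(2r-1-\delta-k)>n-k\geq\dim\f(R).$$
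So $T'$ contains a curve $\Gamma$ with $\zeta\cdot\Gamma=0$.

Suppose that $d>\delta$. Then $\zeta$ has degree $1-\delta/d>0$ on the lines. The
lines meeting $\Gamma$ give a $\P^1$-bundle $\Sigma$ over a smooth curve, with a
map to $Y$. On $\Sigma$ both $H$ and $\zeta$ are nef and positive on the ruling.
Neither is ample, because $H$ vanishes on the section over $x_0$ and $\zeta$
vanishes on a curve over $\Gamma$. As $\Sigma$ has Picard number two, they are
proportional. Then $H\cdot\Gamma=0$, which is absurd. Hence
$d\leq\delta\leq n+1$.
\end{proof}

\section{The fiber type case}

\begin{Proposition}\label{bundle}
If $\f$ is of fiber type, then it is a $\P^{r-1}$-bundle.
\end{Proposition}

\begin{proof}
Let $f\geq r-1$ be the dimension of the general fiber. Put $m=n-f$ if $W$ is a
point and $m=n-f-1$ otherwise. The fiber $V_w$ has dimension at most $e-1+m$.
Thus $s_i(N|_G)=0$ in rational cohomology for $i>m$.

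Suppose that some fiber over $V_w$ has dimension at least $r$. On it $N$ has a
trivial quotient, so $c_r=0$. If $m\leq1$, this contradicts $c_r=c_1^r$.

If $m\geq2$, there are two possibilities. Either $W$ is a point and $f=r=n-2$,
and we let $Z$ be a general fiber, which is a quadric; or $f=r-1$, and we let $Z$
be the test variety of a larger fiber. In both cases $H^4(Z,\Q)=\Q h^2$, so lemma
(\ref{numbers}.a) excludes $m=2$.

Finally let $m=3$, so that $W$ is a point and $f=r-1$. The general fiber is a
$\P^{r-1}$ contained in the smooth locus of $Y$. The image of a line in it lies
in the smooth locus of $X$, so lemma (\ref{compare}) gives $\tau\leq3$. This
contradicts lemma (\ref{numbers}.b). Hence all fibers have dimension $r-1$ after
shrinking, and proposition (\ref{fibers}.a) applies.
\end{proof}

\begin{Proposition}\label{tangent}
If $\f$ is of fiber type, then after shrinking $X\iso W\times\P^r$ and
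$E_0\iso T_{X/W}$.
\end{Proposition}

\begin{proof}
Call two points of $X$ equivalent if they are joined by a chain of images of
fibers of $\f$. Since $p$ and $\f$ are projective bundles, the chains of length
$j$ starting at $x$ form a smooth projective family over $X$ with irreducible
fibers. The dimension of the set of their end points is the numerical dimension
of the pull back of $H$ to the fiber, so it does not depend on $x$. For $j\gg0$
these sets are the equivalence classes. The classes are therefore irreducible,
all of the same dimension, which is at least $r-1$. As $X$ is normal, they are
the fibers of a morphism from $X$ to a Chow variety \cite[I.3.17, I.3.21]{Ko1}.
Its image has dimension at most $3$. By (\ref{small}) this morphism contracts
every extremal ray of $X/W$. So $G$ is a single class.

The variety $p^{-1}(G)$ is a projective bundle both over $G$ and over the reduced
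fiber of $V$. Hence $\Sing G$ is a union of classes, and so it is empty. By chain
connectedness $G$ has Picard number one \cite[IV.3.13]{Ko1}. Computing the
canonical class of $p^{-1}(G)$ on a fiber of $\f$ gives
$-K_G\equiv dH\equiv\det E_0$. We can thus apply theorem (\ref{smooth}). If
$E_0|_G$ were split, then so would be $E|_G$, and since $\tau>0$ the class
$\zeta$ would be big on $p^{-1}(G)$. Therefore
$(G,E_0|_G)\iso(\P^r,T_{\P^r})$.

Extend $\O(1)$ from $G$ to $X$. Proposition (\ref{fibers}.a) shows that $\pi$ is
a $\P^r$-bundle. Finally $E_0\iso T_{X/W}$ because $H^1(\End T_{\P^r})=0$.
\end{proof}

\section{The birational case}

In this section we suppose that $\f$ is birational, and we derive a
contradiction. The first step is a substitute for the Ionescu--Wi\'sniewski
inequality.

\begin{Lemma}\label{move}
Let $R$ be a component of $\Exc(\f)$, of codimension $k$ in $Y$, and let $F$ be a
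component of a general fiber of $R\ra\f(R)$. Then $k=1$, or $k=2$ and
$\tilde F\iso\P^{n-1}$. Moreover one of the following holds.
\begin{itemize}
\item[i)] $R$ dominates $X$, and there is a nonconstant $u:\P^1\ra X$ with
$\dim_{[u]}\Hom(\P^1,X)\geq n+\deg u$.
\item[ii)] $D=p(R)$ is a divisor contained in a fiber of $\pi$. Its normalization
is $\P^{n-1}$, with $H\equiv\O(1)$, and on it $N$ has a trivial quotient of
corank one.
\end{itemize}
The same is true with $\pi$ replaced by the contraction of a $K$-negative
extremal ray of a small model, and $\f$ by the contraction which $\zeta$ defines
over its base.
\end{Lemma}

\begin{proof}
The proof of the last sentence is identical, so we give it for $\pi$. By
proposition (\ref{fibers}.c), $F$ has a test variety $Z$.

First, $R\neq p^{-1}(p(R))$. Otherwise $\P(N_Z)$ maps into $R$, and
$\dim\f(R)\leq n+e-1-k-r\leq e$. Then $s_i(N_Z)=0$ for $i\geq2$, which
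contradicts (\ref{cr}).

Let $X^t\ra X$ be a crepant terminal model \cite{BCHM} and put
$Y^t=Y\times_XX^t$. The variety $X^t$ is smooth in codimension two. It has
hypersurface singularities in codimension three, because Gorenstein terminal
threefolds do \cite[corollary 5.38]{KM}. So $X^t$ is a local complete
intersection outside the preimage of a closed set of dimension at most
$n-4\leq r-2$ in $X$. Let $C$ be a general line in $Z$, or a general conic if $Z$
is a cone over the Veronese surface. It misses the preimage of that set.

We lift $C$ to $Y^t$, and denote by $v$ the dimension of the space of lifts at
the chosen one. If $p(F)\not\subset\Sing X$, the lift is unique. Otherwise
$\tilde F\iso\P^{n-2}$ and $X$ has a Du Val singularity at the generic point of
$p(F)$. The fibers of $Y^t\ra Y$ over general points of $C$ are then trees of
smooth rational curves. The monodromy fixes a vertex or an edge of the tree, so a
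lift exists by Tsen's theorem. Take one of least degree for an ample divisor. If
$v\geq2$, it moves with a fixed point and breaks into a lift of smaller degree
\cite[proposition 3.11]{De}. Hence $v\leq1$.

In both cases the lift meets the smooth locus of $Y^t$, and $Y^t$ is a local
complete intersection along it. By \cite[II.1.3]{Ko1} it deforms in dimension at
least $\dim Y+r\,\xi\cdot C$. Small deformations of $C$ in $Y$ are contracted by
$\f$, so they stay in $R$. Therefore
$$\dim Y+r\,\xi\cdot C\leq v+\dim\f(R)+\dim_{[C]}\Hom(\P^1,\tilde F).$$
Put $f=\dim F$. The last term is $2f+1$ if $\tilde F=\P^f$. It is at most $2f$
for a line in a nonlinear variety, and it is $3f-1$ for the conic in the cone
$\P(1,1,1,2,\dots,2)$. Thus $k\leq1+v$ if $\tilde F=\P^r$, $k\leq2$ if
$\tilde F=\P^{r+1}$, and $k\leq1$ in the other cases.

If $p(F)\subset\Sing X$, then $p(R)$ has codimension two while $k\leq2$, so
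$R=p^{-1}(p(R))$, which we have excluded. Hence $v=0$, and the first assertion
follows. Applying \cite[II.1.3]{Ko1} on $X^t$ gives the curve $u$ of i).

If $R$ does not dominate $X$, then $k=2$ and $D=p(R)=p(F)$ is a divisor. On its
normalization, which is unirational, lemma (\ref{flat}) gives a quotient
$M^{\oplus(e-1)}$ of $E$ whose projectivization maps onto $R$. So $F$ is
birational to $D$, and ii) holds.
\end{proof}

\begin{Proposition}\label{dominate}
Some component of $\Exc(\f)$ dominates $X$.
\end{Proposition}

\begin{proof}
Suppose not. After shrinking, $p(\Exc(\f))$ is a union of divisors
$D_1,\dots,D_t\subset G$ as in ii). Note that $c_2(N)\equiv0$ on each of them.
Let $\ell_j\subset D_j$ be the image of a general line. Divisors on $X$ are
$\Q$-Cartier in codimension two, so the numbers $D_i\cdot\ell_j$ are defined.
They are nonnegative for $i\neq j$. Below, $D$ denotes a nonzero divisor
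$\sum a_jD_j$ with integers $a_j\geq0$.

\medskip\noindent{\bf Claim 1.} {\em If a $K$-negative extremal ray of
$X(\pm D)$ contains a curve lying in $\Supp D$, then its contraction maps some
$D_j$ to a point. This applies to every $K$-negative ray on which $D$ is not
zero.}

On such a curve $N$ is not ample. So $\zeta$ defines a nontrivial contraction
over the base of the ray. Its exceptional locus maps into $\Exc(\f)$, and we are
in case ii) of lemma (\ref{move}). For the second sentence, a fiber of dimension
at least $r-1$ meets $D$ in at least a curve.

\medskip\noindent{\bf Claim 2.} {\em There is no $D$ with $D\cdot\ell_j\geq0$ for
all $j$.}

By claim 1 such a $D$ is nef on $X(D)$, hence semiample. Let $D'$ be a general
member of $|mD|$. If $\dim W>0$, the function with divisor $D'-mD$ comes from $W$
and has its only pole at $w$. So $W$ is a curve and $D$ is a multiple of the
fiber. Thus a general point of $X$ lies on a complete divisor on which
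$c_2\cdot H^{n-3}=0$: a fiber of $\pi$ if $W$ is a curve, and a component of $D'$
if $W$ is a point. By lemma (\ref{bog}), $\Exc(\f)$ dominates $X$, a
contradiction.

\medskip
Apply the Perron--Frobenius theorem to the matrix $(D_i\cdot\ell_j)$ plus a large
multiple of the identity. Together with claim 2, it gives a divisor $D$ with
$D\cdot\ell_j\leq0$ for all $j$. By claim 1, $-D$ is nef on $X^-=X(-D)$. So
$\Supp D$ is the whole fiber of $X^-$ over $w$. By claim 1 again, a $K$-negative
ray of $X^-$ contracts a component, say $D_1$, which is therefore finite over
$X$.

Suppose that another component $D_2$ meets $D_1$ in codimension two. The different
of $D_1+D_2$ has coefficient at least one along the intersection
\cite[proposition 4.5]{Ko2}. Hence for $i=1,2$
$$(D_1+D_2)\cdot\ell_i\geq-K_X\cdot\ell_i-n+1=d-n+1\geq0,$$
since $d\geq r+1$. This contradicts claim 2. For the same reason $D_1$ is regular
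in codimension one. Now $\Supp D$ is connected and supports a Cartier divisor on
a Cohen--Macaulay variety, so it is connected in codimension one. It follows that
$\Supp D=D_1$, and then $X^-=X$. Thus $G=D_1$ is $\Q$-Cartier, hence
Cohen--Macaulay \cite[corollary 5.25]{KM}, hence normal. So $G\iso\P^{n-1}$. From
$0>G\cdot\ell_1\geq d-n$ we get $\tau=1$.

Extend $\O_G(1)$ to a line bundle $L\equiv H$ on $X$ and regard $N$ as
$E\otimes L^{-1}$. Then $N|_G\iso\O(1)\oplus\O^{e-1}$, so $N^*\otimes L$ is nef.
If $\zeta'$ is the tautological class of $\P(N^*)$, then
$$\zeta'-G-K_{\P(N^*)}\equiv(e+1)(\zeta'+H)+(d-e)H-G$$
is ample. Hence $R^1\pi_*(N^*(-G))=0$ by \cite[theorem 1-2-5]{KMM}. The trivial
quotient of $N|_G$ therefore extends to a neighborhood of $G$, which contradicts
(\ref{split}).
\end{proof}

\begin{Proposition}\label{nobir}
The contraction $\f$ is not birational.
\end{Proposition}

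\begin{proof}
Among the components of $\Exc(\f)$ which dominate $X$, let $R$ have the smallest
codimension $k$. Let $F$ be as in lemma (\ref{move}), and $Z$ its test variety.

\medskip\noindent{\bf Claim 1.} {\em $N_Z$ has a flat quotient of corank $k$, whose
projectivization coincides with $R$ over a general point of $Z$. Moreover
$c_k(N_Z)\neq0$.}

If $k=2$ and $c_2(N_Z)=0$, lemma (\ref{bog}) contradicts the minimality of $k$.
So $c_k(N_Z)\neq0$. Let $R_Z\subset\P(N_Z)$ be any component of $R\times_XZ$
dominating $Z$. Its class has the form
$a\sum_{i\leq k}\alpha_i\zeta^{k-i}h^i$ with $a>0$ and $\alpha_0=1$. Define
nonnegative classes $\beta_j$ on $Z$ by
$$a\beta_j=p_*(\zeta^{e-1-k+j}\cdot R_Z),\qquad\mbox{so that}\qquad
\sum\beta_jt^j=\Big(\sum\alpha_ih^it^i\Big)s(t).$$
The image $\f(R_Z)$ lies in a general fiber of $\f(R)\ra W$. This has dimension
$e-1-k+m$, where $m=n-\dim F-\dim W\leq2$. Hence $\beta_j=0$ for $j>m$.

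If $m\leq1$, multiplying by $c(-t)$ gives $c_r=c_k\beta_1^{r-k}$, so $\beta_1=0$
by (\ref{cr}). If $m=2$, then $W$ is a point, $Z=\P^r$ and $k=1$. In this case
$\tau\leq3$ by lemma (\ref{compare}), and $\beta_1=\beta_2=0$ by lemma
(\ref{numbers}.c). So in all cases $\dim\f(R_Z)=e-1-k$, and the fibers of
$R_Z\ra V$ are finite and surjective over $Z$. By lemma (\ref{flat}), $R_Z$ lies
in the projectivization of the largest flat quotient of $N_Z$. The latter maps
into $\Exc(\f)$, so by the minimality of $k$ the two coincide. This proves the
claim.

\medskip
Thus the general fiber of $R\ra X$ is a linear space. It defines a rational
section of a Grassmann bundle of $E$. Let $\mu:X'\ra X$ be the normalization of
its graph, and $Q$ the universal quotient on $X'$, of corank $k$. Sending $x'$ to
the cycle $\f_*\P(Q_{x'})$ gives a morphism
$$q:X'\ra B$$
onto a subvariety $B$ of the Chow variety of $V/W$. A curve is contracted by $q$
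exactly when $Q\langle-H\rangle$ is flat on it. In particular the varieties $Z$
are contracted, so $\dim B\leq3-k$. Since $\f$ is finite on the fibers of $p$, no
curve is contracted by both $\mu$ and $q$. The fiber $B_w$ has positive
dimension. Otherwise $\mu$ would be an isomorphism near $G$, and $Q$ would give a
flat quotient of $N$.

\medskip\noindent{\bf Claim 2.} {\em The exceptional locus of $\mu$ meets each
fiber of $q$ in dimension at most one.}

Fix $b\in B$, and let $B_1$ be a general hyperplane section of $B$, so that
$b\notin B_1$. For $b'\in B_1$ let $T$ be the normalization of a component of
$q^{-1}(b)\times_Xq^{-1}(b')$. On $T$ the bundle $N$ has two different flat
quotients of corank $k$. By lemma (\ref{flat}) it has one of smaller corank, so
$c_k\equiv0$ on $T$. If $k=1$, then $T$ is a point because $c_1$ is ample. If
$k=2$, then $b'$ is a general point of the curve $B$, and the components of
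$q^{-1}(b')$ are images of varieties $Z=\P^{n-1}$. As $c_2(N_Z)\neq0$, we get
$\dim T\leq1$. Now every curve contracted by $\mu$ meets $q^{-1}(B_1)$. So the
exceptional locus meets $q^{-1}(b)$ in dimension at most
$(k-1)+(\dim B-1)\leq1$.

\medskip
Put $D=\mu_*q^*B_1$ and consider a $K$-negative extremal ray of $X(-D)$. By
(\ref{small}) its contraction has a fiber with a component of dimension at least
$r-1\geq5$. Choose a subvariety of $X'$ having the same image in $X$ as this
component. The fibers of $q$ on it have dimension at least $3$. By claim 2, a
general curve section $C$ of one of them misses the exceptional locus of $\mu$.
Along $\mu(C)$ the divisor $D$ is Cartier, and $X'$, $X$ and $X(-D)$ are
isomorphic. So $C$ belongs to the ray, and $D\cdot C=0$.

It follows that $-D$ is nef on $X(-D)$. Hence $\Supp D$ either contains the fiber
over $w$ or misses it. But for $b\in B_w$ a general point of $q^{-1}(b)$ is not
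exceptional, and it lies on $D$ if and only if $b\in B_1$. Since $\dim B_w>0$,
both cases occur, and we have a contradiction.
\end{proof}

\section{Main theorem}

\begin{Theorem}\label{main}
Let $X$ be a log terminal variety of dimension $n$ and $\pi:X\ra W$ a
contraction, where $W$ may be a point. Let $E$ be a $\pi$-ample vector bundle of
rank $r\geq\max\{n-2,6\}$ such that $K_X+\det E$ is numerically trivial on the
fibers of $\pi$. Then every point of $W$ has an \'etale neighborhood over which
one of the following holds.
\begin{itemize}
\item[1)] $E\iso L^{a_1}\oplus\dots\oplus L^{a_r}$ for a $\pi$-ample line bundle
$L$ and positive integers $a_i$. In particular $\pi$ is supported by
$K_X+(\sum a_i)L$.
\item[2)] $X\iso W\times\P^r$ and $E\iso T_{X/W}$.
\end{itemize}
\end{Theorem}

\begin{proof}
We may assume that $\dim G>0$. We write $E_0$ for the given bundle.

\medskip\noindent{\em The Gorenstein case.} By (\ref{small}) we have
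$r\leq n+1$, and we use descending induction on $r$. Write
$E_0=E\oplus L^{\oplus\rho}$ as in (\ref{split}). If $E=0$, we are in case 1). If
$E\neq0$ and $N$ is not ample on $G$, propositions (\ref{nobir}) and
(\ref{tangent}) give case 2).

Suppose that $E\neq0$ and $N$ is ample. Then $\rho>0$ by the choice of $d$. The
bundle $(E\otimes L^{-1})\oplus L^{\oplus r}$ is ample, its determinant is
numerically $-K_X$, and its rank is greater than $r$. It is decomposable, so by
induction it is a sum of powers of one line bundle. By the Krull--Schmidt
theorem over the henselization of $\O_{W,w}$, the same is true of $E_0$.

\medskip\noindent{\em The general case.} After shrinking, $K_X+\det E_0$ is a
torsion divisor class, and we take its order as small as possible. Let
$g:X_1\ra X$ be the associated cyclic cover, with group generated by $\gamma$. It
is \'etale in codimension one, so $X_1$ is Gorenstein canonical and
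$K_{X_1}+\det g^*E_0\equiv0$. Let $X_1\ra W_1$ be the Stein factorization over
$W$. We may assume that $W_1$ has one point over $w$, and that the theorem holds
for $g^*E_0$ over $W_1$.

Suppose that $g^*E_0=\bigoplus_a(L^a)^{\oplus\rho_a}$. Over the henselization,
$\End(g^*E_0)$ modulo its radical is a product of matrix algebras, one for each
$a$, and $\gamma$ preserves each factor. The corresponding idempotents lift to the
ring of invariants, which is $\End(E_0)$. Hence $E_0=\bigoplus E_a$, with
$g^*E_a\iso(L^a)^{\oplus\rho_a}$. By lemma (\ref{flat}.c) each $E_a$ is a sum of
copies of a line bundle. These line bundles are numerically proportional, so after
shrinking they are powers of a single one.

Suppose finally that $X_1=W_1\times\P^r$ and $g^*E_0\iso T_{X_1/W_1}$. At a fixed
point, $\gamma$ acts trivially on the fiber of $g^*E_0$. Since $T_{\P^r}$ is
simple, the differential of $\gamma$ along the central fiber $\P^r$ is then a
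scalar at every fixed point. This forces $\gamma$ to act trivially on that fiber.
So we can choose invariant homogeneous coordinates on $X_1$, and
$X\iso W\times\P^r$ with $E_0|_G\iso T_{\P^r}$. As in proposition
(\ref{tangent}), $E_0\iso T_{X/W}$.
\end{proof}

\begin{Corollary}
Let $X$ be a log terminal projective variety of dimension $n\geq8$, and $E$ an
ample vector bundle of rank at least $n-2$ with $c_1(E)=c_1(X)$. Then either
$(X,E)\iso(\P^n,T_{\P^n})$, or $E\iso\bigoplus L^{a_i}$ with $L$ ample. In the
second case $d=\sum a_i$ is $n+1$, $n$, $n-1$ or $n-2$. Accordingly $(X,L)$ is a
projective space, a quadric, a del Pezzo variety or a Mukai variety, the last two
in the sense that $-K_X\equiv dL$.
\end{Corollary}

\begin{proof}
Take for $W$ a point and use the Kobayashi--Ochiai criterion.
\end{proof}

\begin{Corollary}
Let $X$ be a log terminal projective variety of dimension $n\geq8$, and $E$ an
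ample vector bundle of rank at least $n-2$.
\begin{itemize}
\item[i)] If $K_X+\det E$ is nef, the contraction which it supports is described
by theorem (\ref{main}).
\item[ii)] If $X$ is Gorenstein and $\pi$ contracts an extremal ray on which
$K_X+\det E$ is negative, then \'etale locally on the base $E$ is a sum of powers
of one line bundle.
\end{itemize}
\end{Corollary}

\begin{proof}
Part i) follows from the base point free theorem. For ii), apply the theorem to
$E\oplus\O_X(-K_X-\det E)$, as is done in \cite{AM} for smooth $X$.
\end{proof}

Some lower bound on the rank is necessary. Kanemitsu's list \cite{Kan} contains
nonsplit bundles of rank $4$ on the six dimensional quadric and on the
Grassmannian of lines in $\P^4$.

\end{document}
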